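\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\Oh}{\widehat\Omega}
\DeclareMathOperator{\writhe}{wr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\capp}{cap}

\title{The Modulus of Quasipositivity of a Montesinos Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudolph computed the \emph{modulus of quasipositivity} $q$, which equals the maximal Thurston--Bennequin number, for positive closed braids, two-strand torus knots, and most positive three-strand pretzel knots. Here $q$ is computed for every Montesinos link, with any number of tangles of either sign. For the standard diagram $D$ the answer is
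$q=\writhe(D)-s(D)+g$,
where $s(D)$ counts the circles of the all-$A$ state and $g\ge0$ counts the steps of an explicit descent through Farey intervals. Adequate diagrams, for which $g=0$, were treated by K\'alm\'an. The new case is the inadequate one, where the Kauffman and Khovanov bounds can both fail. The lower bound comes from a construction of fronts, and the upper bound from the exact degree of a colored Kauffman polynomial whose color depends on the link. The arc index of every Montesinos link follows. As a by-product we obtain, for each $p\ge2$, a Legendrian knot whose Chekanov--Eliashberg algebra has ungraded representations in exactly the dimensions divisible by $p$. This answers a question of Ng and Rutherford.
\end{abstract}

\section{Background and Notation}

\subsection{Fronts, Costs, and the Modulus of Quasipositivity}

Tangles are unoriented. They are drawn with inputs on the left and outputs on the right, numbered from the top, and $ST$ means $T$ followed by $S$. They carry the blackboard framing. Equality means framed isotopy, except that a curl may be moved from one component to another.

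A \emph{cup} creates two adjacent strands and a \emph{cap} ends two. In the crossing $\s_i$ of strands $i$ and $i+1$ the descending strand is on top. A \emph{front} is a word in cups, caps and the $\s_i$, with no $\s_i^{-1}$. When cups and caps are drawn as cusps, it is the $(x,z)$-projection of a Legendrian tangle for $dz-y\,dx$. The rotation of $T$ through $\pi$ about the vertical axis is written $T^*$; this reverses words and exchanges cups with caps.

For an oriented link $L$, let $q(L)$ be the maximum, over all fronts of $L$, of the writhe minus the number of caps. This is the maximal Thurston--Bennequin number. For a knot it is the modulus of quasipositivity, that is, the largest framing of a quasipositive annulus with that core (\cite[\S2.4]{Ru92}, \cite{Ru95}).

A tangle \emph{has cost} $c$ if the insertion of curls of some total writhe $j$ makes it equal to a front with $c+j$ caps. Costs add under composition. If $\kappa(D)$ is the least cost of a diagram $D$ of $L$, then
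\begin{equation}\label{qkappa}
q(L)=\writhe(D)-\kappa(D).
\end{equation}
A positive curl has cost $1$. So do $\s_i^{-1}$, $\s_1^{-1}\s_2^{-1}$ and $\s_2^{-1}\s_1^{-1}$: let the strand that crosses the others run backwards in a zigzag.

The \emph{all-$A$ state} of a diagram is obtained by replacing each $\s_i$ by the identity and each $\s_i^{-1}$ by $E_i$, a cap followed by a cup. Let $s(D)$ be its number of circles. We call $D$ \emph{adequate} if each crossing joins two different circles of this state; no condition is put on the opposite state.

\begin{theorem}[\cite{Ka}]\label{kalman}
If $D$ is adequate, then $\kappa(D)=s(D)$.
\end{theorem}

\subsection{Rational Tangles and Montesinos Links}

A \emph{$4$-tangle} has no inputs and four outputs. Bending ends $1$ and $4$ to the left turns it into a Conway tangle with $1,2,3,4$ at NW, NE, SE, SW. If a $4$-tangle $T$ has cost $c$, then $T^*$ has cost $c+2$.

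Let $A$ and $B$ be the crossingless $4$-tangles with arcs $12,34$ and $14,23$. Then $\s_2A=\s_1^{-1}B$ and $\s_1B=\s_2^{-1}A$. Give $A$ slope $0$ and $B$ slope $\infty$, and let braids act on slopes by
\[
\s_2(\xi)=\xi+1,\qquad \s_1^{-1}(\xi)=\xi/(\xi+1).
\]
Rational tangles are classified by their slopes, and are unchanged by the three rotations through $\pi$ used in mutation \cite{Co}.

For rational $\xi\ge0$ put $[\xi]=\omega A$, where $\omega$ is a word in $\s_1^{-1},\s_2$ with $\omega(0)=\xi$. For $0<\eta\le\infty$ put $[-\eta]=\omega B$, where $\omega$ is a word in $\s_1,\s_2^{-1}$ with $\omega(\infty)=-\eta$. In either case let $c(T)$ be the number of letters of $\omega$ with negative exponent, so that the tangle $T$ has cost $c(T)$.

The word $\omega$ is unique, apart from letters $\s_1^{-1}$ next to $A$ or $\s_2^{-1}$ next to $B$. Each such letter is a positive curl. It adds $1$ to each of $\writhe$, $s$ and $\kappa$, so we are free to add as many as is convenient. If $\omega$ is not empty, then $[\xi]$ begins (on the left) with $\s_1^{-1}$ for $\xi<1$ and with $\s_2$ for $\xi\ge1$. Likewise $[-\eta]$ begins with $\s_1$ for $\eta\le1$ and with $\s_2^{-1}$ for $\eta>1$.

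Let $k\ge3$, $e\in\Z$, and let
\[
1>r_1\ge r_2\ge\dots\ge r_k>0
\]
be rational. A \emph{Montesinos link} $M(e;r_1,\dots,r_k)$ is the numerator closure of the sum of $[r_1],\dots,[r_k]$, \emph{taken in any order}, and $[-e]$. This is its \emph{standard diagram} $D$. Every Montesinos link has this form, except for two-bridge links, whose $q$ is known \cite{Ng01}. The mirror image of $M(e;r_1,\dots,r_k)$ is $M(k-e;1-r_k,\dots,1-r_1)$.

\begin{lemma}\label{diagrams}
\textup{(i)} If $e\ne1$, then $D$ is adequate. So is the closure of any sum of tangles $[r]$, $0<r<1$, and at least two tangles $[-\eta]$. If $e=1$, then $s(D)=1+\sum_jc([r_j])$.

\textup{(ii)} For $0<r<1$ we have $\s_2^{-1}[r]=[r-1]$, for a choice of word with $c([r-1])=c([r])$.
\end{lemma}

\begin{proof}
(i) By induction on the word, the state of $T=[\xi]$ is $A$ together with $c(T)$ circles, and that of $T=[-\eta]$ is $B$ together with $c(T)$ circles. Each crossing joins two different components of this state. If $\xi<1$, no crossing joins the two arcs. In the closure, the arcs form two circles if there is no summand of type $B$, and otherwise one circle for each such summand. The assertions follow, if for $e>0$ we regard $[-e]$ as $e$ summands $[-1]$.

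(ii) Apart from curls, $[r]=\s_1^{-1}\omega\s_2A$. Let $\Delta=\s_1\s_2\s_1$, and let $\omega'$ be $\omega$ with the indices $1$ and $2$ exchanged. Then
\[
\s_2^{-1}[r]=\s_1\Delta^{-1}\omega\s_2A=\s_1\omega'\s_2^{-1}\s_1^{-1}A,
\]
which is $\s_1\omega'\s_1B$ with one positive curl.
\end{proof}

\subsection{Arcs on the Four-Pointed Sphere}

Let $\Sigma$ be the plane $x=0$ together with $\infty$. The trivial $4$-braid meets it in four marked points, which lie on the circle $\Gamma=\{y=0\}\cup\{\infty\}$. Let $C$ be the circle $\{z=\text{const}\}\cup\{\infty\}$ that separates $1,2$ from $3,4$.

Regard $\Sigma$ as a pillowcase with seam $\Gamma$. For each slope there are two straight arcs joining marked points, and pushing them into the ball $x<0$ gives the rational tangle of that slope. If $n,n'\ge1$ are coprime, an arc of slope $\pm n/n'$ meets $\Gamma$ in $n+n'-2$ interior points and meets $C$ in $n$ points.

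Given such an arc $\gamma$ and a $4$-tangle $T$, let $\Omega_\gamma(T)$ be the trivial $4$-braid with the two strands $\R\times\partial\gamma$ replaced by the Conway tangle $T$, drawn on $\R\times\gamma$. As operations on $4$-tangles,
\begin{equation}\label{conj}
\Omega_\gamma(A)=1,\qquad \beta^{-1}\Omega_\gamma(T)\beta=\Omega_{\beta^{-1}\gamma}(T)
\end{equation}
for any braid $\beta$. Everything that we insert will be invariant under mutation, so the direction of $\gamma$ does not matter.

\subsection{The Kauffman Skein and Rulings}

Fix a real number $t>1$ and put $\eps=t-t^{-1}$. We take $\R(a)$-linear combinations of tangles modulo the Kauffman relations
\[
\s_i-\s_i^{-1}=\eps(1-E_i),\qquad \text{positive curl}=a,\qquad \text{circle}=1+(a-a^{-1})/\eps .
\]
Degrees and $O(\cdot)$ refer to $a\to\infty$, and $\mathcal O\subset\R(a)$ is the ring of elements of degree at most $0$. Let $V_N$ be the space of tangles with no inputs and $2N$ outputs. A choice of one crossing-minimal diagram for each pairing of the outputs is a basis of $V_N$ \cite{Mo}.

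Let $\Pi_N$ be the real vector space that has these pairings as an orthonormal basis. We call the pairs \emph{chords}, and write $\cro(\pi)$ for the number of interlaced pairs of chords of $\pi$. A front $F$ defines a linear map $\bar F$ between such spaces, as follows.
\begin{itemize}
\item A cup inserts a chord.
\item A cap deletes the chord joining its two points, and gives $0$ if there is none.
\item The crossing $\s_i$ gives $0$ if $\{i,i+1\}$ is a chord. Otherwise let $\pi'$ be $\pi$ with $i$ and $i+1$ exchanged. Then $\bar\s_i\pi=\pi'$ if the chords at $i$ and $i+1$ are interlaced, and $\bar\s_i\pi=\pi'+\eps\pi$ if they are not.
\end{itemize}
The matrix $\bar F$ has non-negative entries, and $\overline{F^*}$ is its transpose. For a closed front, $\bar F$ is the sum of $\eps^{\#\text{switches}}$ over the ungraded normal rulings of \cite{CP,Fu}. Rutherford's refinement of the Kauffman bound of \cite[\S3]{Ru92} can therefore be stated as follows.

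\begin{theorem}[\cite{Rf}]\label{rutherford}
A closed front $F$ with $c$ caps satisfies $(\eps/a)^cF=\bar F+O(a^{-1})$.
\end{theorem}

\section{Lower Bounds from Fronts}

\subsection{Summary of Results}

By Theorem~\ref{kalman} and Lemma~\ref{diagrams}, only $e=1$ remains. We first show that a sufficiently twisted tangle can be inserted along a complicated arc at no extra cost (Lemma~\ref{slot}). This lets us cancel crossings of $[r_1]$ against crossings of $[r_2]$ while the other tangles are dragged along. Each cancellation saves one cap (Theorem~\ref{lower}).

\subsection{Inserting a Tangle along an Arc}

\begin{lemma}\label{slot}
Let $\gamma$ be transverse to $\Gamma$ and meet it in $m-2$ interior points. There are fronts $F',F''$, with $N$ caps in all, and integers $j,j'$ with $j+j'=m-1$, such that for every $4$-tangle $T$ the tangle
\[
F_\gamma(T):=F'(1\otimes T\otimes1)F''
\]
is $\Omega_\gamma(\s_1^{-j}\s_3^{-j'}T)$ with curls of total writhe $N-(m-1)$. In particular, if $T$ is rational and has cost $c$, then $\Omega_\gamma(\s_1^{1-m}T)$ has cost $c+m-1$.
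\end{lemma}

\begin{proof}
Isotope $\gamma$ so that its $m-1$ pieces are semicircles centered on $\Gamma$. Integrate $dx=dz/y$ along $\gamma$ (each semicircle contributes $\pm\pi$) and smooth the corners. This gives a Legendrian arc $\tilde\gamma\subset\R\times\gamma$ which projects homeomorphically to $\gamma$ and ends on two strands of the trivial braid. Make its front generic. By a Legendrian Reidemeister move of type I, we may suppose that it has a cup.

Double this front by a small vertical shift. Each cup becomes a copy of $\s_2A$; replace one of these copies by $T$. Then join each end of the doubled arc to its strand. If the doubled arc arrives from the left and from below, so that the strand and the two copies are in positions $1,2,3$, use the junction
\begin{equation}\label{junction}
\capp_{23}\s_1=\capp_{12}\s_2^{-1}.
\end{equation}
In the other three cases use its images under the rotations $(x,y,z)\mapsto(-x,-y,z)$ and $(x,y,z)\mapsto(x,-y,-z)$ and their product. This defines $F_\gamma(T)$.

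Sliding $\tilde\gamma$ back to $\gamma$ inside $\R\times\gamma$ shows that, up to curls, $F_\gamma(T)=\Omega_\gamma(\s_1^{-j}\s_3^{-j'}T)$. The integers $j,j'$ and the curls do not depend on $T$. To find $j+j'$, note that the vertical shift is transverse to the contact planes. Along $\tilde\gamma$ these planes are tangent to $\R\times\gamma$ exactly where $y=0$. Between consecutive such points they make one left-handed half turn relative to that surface (the usual twisting formula for convex surfaces, cf.\ \cite{Ho}). Hence $j+j'=m-1+j_0$, where $j_0$ is contributed by the replaced cup and the two junctions. These are fixed local models, and the rotations above preserve orientation, the contact structure and the line field $\R\partial_x$. So $j_0$ does not depend on $\gamma$.

To evaluate $j_0$, let the front of $\tilde\gamma$ be a single cup between two adjacent strands, with one branch ending on each. Then $m=3$. By \eqref{junction} and its rotated form, $F_\gamma(T)$ is the Conway tangle $\s_1^{-1}\s_3^{-1}T$ on those strands. Thus $j_0=0$.

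To count the curls, take $T=A$. The doubled arc is then a pair of fingers ending in cusps. They can be withdrawn by Legendrian Reidemeister moves, of type II at crossings and of type I at doubled cusps and at junctions. So $F_\gamma(A)$ is Legendrian isotopic to the trivial braid, and therefore equals that braid with $N$ positive curls. On the other hand $\Omega_\gamma(\s_1^{-j}\s_3^{-j'}A)$ is the trivial braid with curls of total writhe $m-1$.

The last assertion follows because $\s_3T=\s_1T$ for rational $T$, by a flype.
\end{proof}

\subsection{Farey Descent and the Modulus of Quasipositivity}\label{descent}

A \emph{Farey interval} is an interval $I=[p/n,p'/n']$ with $n,n'\ge1$ and $p'n-pn'=1$. Its \emph{size} is $|I|=n+n'$. The mediant $(p+p')/(n+n')$ cuts it into a \emph{lower} and an \emph{upper half}. These are Farey intervals of sizes $|I|+n$ and $|I|+n'$.

\begin{construction}\label{gdef}
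Given $M(1;r_1,\dots,r_k)$, put
\[
\xi=r_2,\qquad \eta=1-r_1,\qquad d_j=\lceil1/r_j\rceil,\qquad d=d_3 .
\]
Let $I_0=[0,1]$. If $I_i$ has mediant $\mu$, proceed as follows.
\begin{itemize}
\item[(a)] If $\xi<\mu$ and $\eta\le\mu$, let $I_{i+1}$ be the lower half, and continue.
\item[(b)] If $\xi\ge\mu$ and $\eta>\mu$, let $I_{i+1}$ be the upper half, and continue.
\item[(c)] If $\xi<\mu<\eta$, let $I_{i+1}$ be a half of least size, and stop.
\item[(d)] If $\eta\le\mu\le\xi$, stop.
\end{itemize}
Define
\[
g=\max\{\,i: I_i\text{ is defined and }|I_i|\le d\,\}.
\]
For $e\ne1$ put $g=0$.
\end{construction}

While the descent continues, $I_i=[u,v]$ satisfies $u\le\xi<v$ and $u<\eta\le v$. So either $I_i$ contains two distinct fixed points, or it has the rational number $\xi=\eta$ in its interior. Neither can last forever, so the descent stops. Since $|I_0|=2\le d$, the number $g$ is defined.

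The proofs will use only that $r_1,r_2\ge r_3\ge\dots\ge r_k$, so we may exchange the roles of $r_1$ and $r_2$. This replaces $(\xi,\eta)$ by $(1-\eta,1-\xi)$ and $I_i$ by $1-I_i$. It exchanges lower and upper halves and preserves $g$. We call it \emph{the symmetry}.

\begin{construction}\label{models}
Let $e=1$. Flype the crossing $[-1]$ next to $[r_1]$, and put $Z=[\xi]$ and $Y=[-\eta]$ as in Lemma~\ref{diagrams}(ii). Then
\[
D=Y^*\Bigl(\prod_{j\ge3}\Omega_{\gamma_j}([r_j])\Bigr)Z,
\qquad
s(D)=1+c(Y)+c(Z)+\sum_{j\ge3}c([r_j]).
\]
The product is taken in a suitable order. Each $\gamma_j$ is one of the arcs $23$ and $41$ of slope $\infty$, according to the side of $Z$ on which $[r_j]$ lies.

Put $\beta_0=\s_1^{-1}$. Put $\beta_{i+1}=\beta_i\s_1^{-1}$ if $I_{i+1}$ is a lower half, and $\beta_{i+1}=\beta_i\s_2$ if it is an upper half. If $I_i=[p/n,p'/n']$, then $\beta_i$ acts on slopes by $\zeta\mapsto(p'\zeta+p)/(n'\zeta+n)$. With $Z_i=\beta_i^{-1}Z$ and $Y_i=\beta_i^*Y$, equation \eqref{conj} gives
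\begin{equation}\label{model}
D=Y_i^*\Bigl(\prod_{j\ge3}\Omega_{\gamma_{ij}}([r_j])\Bigr)Z_i,
\end{equation}
where $\gamma_{ij}=\beta_i^{-1}\gamma_j$ has slope $-n/n'$ and meets $\Gamma$ in $|I_i|-2$ interior points.
\end{construction}

We suppose that the words for $Y$ and $Z$ end in enough curls that they do not become empty below.

\begin{lemma}\label{peel}
The tangles $Y_i$ and $Z_i$ have costs $c(Y_i)$ and $c(Z_i)$ with
\[
c(Y_i)+c(Z_i)=c(Y)+c(Z)-1-i.
\]
Unless $I_i$ was produced by \textup{(c)}, we have $Z_i=[\xi_i]$ and $Y_i=[-\eta_i]$, where $\xi_i=\beta_i^{-1}(\xi)$ and $\eta_i=\beta_i^{-1}(\eta)$.
\end{lemma}

\begin{proof}
The mediant of $I_i$ is $\beta_i(1)$. In case (a), therefore, $Z_i$ begins with $\s_1^{-1}$ and $Y_i$ with $\s_1$. Passing to $Z_{i+1}=\s_1Z_i$ and $Y_{i+1}=\s_1^{-1}Y_i$ deletes these two letters and saves $1$. The passage from $Z,Y$ to $Z_0,Y_0$ is the same. In case (b) the deleted letters are $\s_2$ and $\s_2^{-1}$.

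In case (c) we have $Z_i=\s_1^{-1}Z'$ and $Y_i=\s_2^{-1}Y'$. For the lower half, $Z_{i+1}=Z'$ costs $1$ less than $Z_i$, while $Y_{i+1}=\s_1^{-1}\s_2^{-1}Y'$ costs the same as $Y_i$. For the upper half, $Y_{i+1}=Y'$ and $Z_{i+1}=\s_2^{-1}\s_1^{-1}Z'$, with the same saving.
\end{proof}

For $j\ge3$ write
\begin{equation}\label{arm}
[r_j]=\s_1^{1-d_j}[\zeta_j],\qquad \zeta_j\ge1 .
\end{equation}

\begin{theorem}\label{lower}
If $e=1$, then $\kappa(D)\le s(D)-g$.
\end{theorem}

\begin{proof}
Let $m=|I_g|$. Since $m\le d\le d_j$, Lemma~\ref{slot} applied to $T=\s_1^{m-d_j}[\zeta_j]$ shows that $\Omega_{\gamma_{gj}}([r_j])$ has cost $c([r_j])$. By \eqref{model} and Lemma~\ref{peel}, $D$ has cost
\[
2+c(Y_g)+c(Z_g)+\sum_{j\ge3}c([r_j])=s(D)-g.\qedhere
\]
\end{proof}

\section{Upper Bounds from Colored Kauffman Polynomials}

\subsection{Summary of Results}

The $n$-colored Kauffman polynomial satisfies $\deg J_n(D)\le n\kappa(D)$, so a lower bound on its degree is an upper bound on $q$. We find this degree exactly when $n$ is the denominator of a suitable endpoint in the descent (Theorem~\ref{degree}). The main step is to show that one leading coefficient does not vanish (Proposition~\ref{key}). The use of cables to bound $q$, and their connection with rulings, come from \cite{Ng12,NR,MR}.

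\subsection{Leading Terms}

Define a symmetric form on $V_N$ by $\langle u,v\rangle=(\eps/a)^Nv^*u$.

\begin{lemma}\label{lead}
There is a free $\mathcal O$-submodule of full rank in $V_N$, whose elements we call \emph{bounded}, and an isomorphism $u\mapsto\bar u$ from its reduction modulo $a^{-1}$ to $\Pi_N$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] For bounded $u,v$ we have $\langle u,v\rangle=\bar u\cdot\bar v+O(a^{-1})$.
\item[\textup{(ii)}] If $F$ is a front with $c$ caps, then $(\eps/a)^cF$ preserves boundedness and induces $\bar F$.
\item[\textup{(iii)}] Orthogonal projection onto a subspace preserves boundedness. It induces the orthogonal projection onto the space of all $\bar u$ with $u$ in that subspace, and this space has the same dimension.
\end{itemize}
\end{lemma}

\begin{proof}
Each pairing $\pi$ is realized by a front $x_\pi$ with no caps and $\cro(\pi)$ crossings. Indeed, take a shortest chord $\{i,j\}$, $i<j$. Either $j=i+1$, and the chord comes from a cup, or it is interlaced with the chord at $i+1$, and we can undo a crossing $\s_i$. Then use induction. By the definition of $\bar\s_i$, the vector $\bar x_\pi$ is $\pi$ plus pairings with smaller $\cro$. So the $\bar x_\pi$ are a basis of $\Pi_N$.

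Let the bounded vectors be the $\mathcal O$-span of the $x_\pi$, and extend $x_\pi\mapsto\bar x_\pi$ linearly. Theorem~\ref{rutherford} applied to $x_{\pi'}^*x_\pi$ gives (i). The Gram matrix is therefore invertible over $\mathcal O$. So $u$ is bounded if all $\langle u,x_\pi\rangle$ lie in $\mathcal O$, and their constant terms determine $\bar u$. Now Theorem~\ref{rutherford} applied to $x_{\pi'}^*Fx_\pi$ gives (ii).

By (i), no non-zero vector is isotropic. Thus any subspace has an orthogonal basis, which can be scaled to consist of bounded vectors $u$ with $\bar u\ne0$. This gives (iii).
\end{proof}

We call $\bar u$ the \emph{leading term} of $u$, and write $\deg u$ for the least $j$ such that $a^{-j}u$ is bounded. An operator is \emph{bounded} if it preserves boundedness; it then has a leading term too. A vector of $\Pi_N$ with non-negative coefficients \emph{contains} the basis vectors whose coefficients are positive.

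Let $Q$ be a block of $\ell$ consecutive outputs, and let $j\equiv\ell\pmod2$. Let $V^{\le j}$ be the span of the vectors $(1\otimes G\otimes1)u$, where the tangle $G$ has outputs $Q$ and at most $j$ inputs. Let $P^Q_j$ be the orthogonal projection onto the orthogonal complement of $V^{\le j-2}$ in $V^{\le j}$. Tangles that act only on $Q$, or only on other outputs, preserve this filtration, and so do their adjoints. Hence they commute with $P^Q_j$.

\begin{lemma}\label{block}
\textup{(i)} The leading term of $P^Q_j$ is the coordinate projection onto the pairings in which exactly $j$ chords leave $Q$.

\textup{(ii)} Let $\Delta_\ell$ be the positive half twist on $Q$. On the image of $P^Q_j$, the operator $a^{(\ell-j)/2}\Delta_\ell$ and its inverse are bounded.
\end{lemma}

\begin{proof}
(i) Construct $x_\pi$ by undoing first the chords inside $Q$. If at most $j$ chords of $\pi$ leave $Q$, then $x_\pi\in V^{\le j}$, and every pairing in $\bar x_\pi$ has at most $j$ chords leaving $Q$. These $x_\pi$ span $V^{\le j}$. Indeed, expand $G$ and $u$ in bases of minimal diagrams. Modulo $V^{\le j-2}$, only terms with no chord between two of the $j$ connecting strands survive, and the connecting strands can be taken not to cross in $G$. This leaves one generator for each pairing with exactly $j$ chords leaving $Q$. Now use the triangularity of the $\bar x_\pi$ and Lemma~\ref{lead}(iii).

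(ii) A framed full twist passes through any tangle, so $a^\ell\Delta_\ell^2G=G\,a^j\Delta_j^2$ when $G$ has $j$ inputs. Modulo the $E_i$, the braid $\Delta_j^2$ is an invertible element of the real Hecke algebra defined by $\s_i^2=1+\eps\s_i$. So on the image of $P^Q_j$ the self-adjoint operator $H=a^{\ell-j}\Delta_\ell^2$ and its inverse each satisfy a monic real polynomial.

A self-adjoint operator with this property is bounded. Otherwise, after division by a positive power of $a$, its leading term would be a non-zero nilpotent symmetric real matrix. Finally, $\Delta_\ell$ is self-adjoint, so $a^{\pm(\ell-j)}\langle\Delta_\ell^{\pm1}u,\Delta_\ell^{\pm1}u\rangle=\langle H^{\pm1}u,u\rangle$. Since $\deg\langle v,v\rangle=2\deg v$, this proves (ii).
\end{proof}

\subsection{Colored Tangles}

Fix $n\ge1$. Let $f$ be the \emph{symmetrizer} on $n$ strands, the unique non-zero idempotent with $\s_if=f\s_i=tf$ and $E_if=fE_i=0$ \cite{HS}. By uniqueness it is invariant under the rotations through $\pi$. On a block $Q$ of $n$ outputs it acts as $P^Q_n$ followed by the Hecke symmetrizer
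\[
\sum_\beta t^{|\beta|}\beta\Big/\sum_\beta t^{2|\beta|},
\]
where $\beta$ runs over the positive permutation braids and $|\beta|$ is the number of crossings.

Thus $\bar f$ has non-negative entries. It kills each pairing with a chord inside $Q$, and has a positive diagonal entry at every other pairing. Solving $\bar\s_iv=tv$ shows that its image is spanned by the sums $\sum t^{-\cro(\pi)}\pi$ over the orbits of these other pairings under permutations of $Q$.

To \emph{color} a strand is to replace it by $n$ parallel strands carrying $f$. From now on strands are colored unless they are called \emph{thin}. A colored positive curl equals $\theta=a^nt^{n(n-1)}$. If $T$ has cost $c$, then by Lemma~\ref{lead}(ii)
\[
T^\circ:=a^{-nc}\,T
\]
is bounded and has a non-negative leading term. In particular, the value $J_n(D)$ of a colored link diagram satisfies
\begin{equation}\label{bound}
\deg J_n(D)\le n\,\kappa(D).
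\end{equation}

Colored $4$-tangles lie in $W=f^{\otimes4}V_{2n}$, whose outputs form four \emph{groups} of $n$. The leading terms of $W$ have the orthogonal basis
\[
\bb(n_{12},n_{23},n_{13})=\sum t^{-\cro(\pi)}\pi,\qquad n_{12}+n_{23}+n_{13}=n .
\]
The sum is over the pairings with no chord inside a group and with $n_{ij}$ chords between groups $i$ and $j$. Necessarily $n_{34}=n_{12}$, $n_{14}=n_{23}$ and $n_{24}=n_{13}$.

For each triple, consider the diagram made of six parallel bundles, of which only the two diagonal ones cross, with $f$ on each group. Its leading term is a positive multiple of $\bb(n_{12},n_{23},n_{13})$ plus terms with smaller $n_{13}$. So these diagrams are a basis of $W$. Each is invariant under mutation. Hence every element of $W$ is invariant, and a flype gives $\s_1=\s_3$ on $W$.

Let $P_l=P^Q_{2l}$, where $Q$ is the union of groups $1$ and $2$, and let $W_l=P_lW$ for $0\le l\le n$. Its leading terms are spanned by the $\bb$ with $n_{12}=n-l$, and $W_0$ is spanned by $A$. Put
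\[
\tau=\theta\s_1 .
\]
On $W$ the colored crossing $\s_1$ equals $t^{-n(n-1)}\Delta_{2n}$. By Lemma~\ref{block},
\begin{equation}\label{tau}
\tau A=A,\qquad\text{and on $W_l$ both $a^{-l}\tau$ and its inverse are bounded.}
\end{equation}

\begin{lemma}\label{rational}
\textup{(i)} For $\xi\ge0$, the leading term of $[\xi]^\circ$ contains $\bb(n,0,0)$. If $\xi<1$, it contains nothing else. If $\xi\ge1$, it contains exactly the $\bb$ with $n_{23}=0$.

\textup{(ii)} For $0<\eta\le\infty$, the leading term of $[-\eta]^\circ$ contains $\bb(0,n,0)$. If $\eta\le1$, it contains exactly the $\bb$ with $n_{12}=0$.
\end{lemma}

\begin{proof}
The vector $\bar A$ is a positive multiple of $\bb(n,0,0)$. By \eqref{tau}, the leading term of $a^{-n}\s_1^{-1}$ is a positive multiple of $\bar P_0$.

The colored $\s_2$ is a positive multiple of the half twist $\Delta_{2n}$ on groups $2$ and $3$. Its leading term is non-negative, and by Lemma~\ref{block} its values have $n_{23}=0$. Moreover $\bar\s_2\bar A$ contains every $\bb$ with $n_{23}=0$. To see this, write $\Delta_{2n}=\beta'\beta''$, where $\beta'$ is any prescribed positive permutation braid and $\beta''$ is positive. Starting from the pairing of the $n$-cable of $A$, choose the term $\eps\pi$ at each crossing of $\beta''$, and then the term $\pi'$ at each crossing of $\beta'$. This produces any prescribed permutation of the $2n$ points.

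Part (i) follows by induction on the word. For (ii), exchange $\s_1$ with $\s_2$ and $A$ with $B$.
\end{proof}

For $\gamma$ and $m$ as in Lemma~\ref{slot}, and $u\in W$, define an operator on $W$ by
\[
\Oh_\gamma(u)=\Omega_\gamma(\tau^{1-m}u).
\]
Then $\Oh_\gamma(A)=1$, and Lemma~\ref{slot} gives $\Oh_\gamma(u)=\theta^{-N}F_\gamma(u)$. Inserting $u$ between other strands acts on leading terms by inserting $\bar u$, as one sees for $u=x_\pi$. So Lemma~\ref{lead}(ii) and the positivity of $\bar f$ give the following.

\begin{lemma}\label{positive}
If $u,v\in W$ are bounded, so is $\Oh_\gamma(u)v$. Its leading term is a bilinear function of $\bar u$ and $\bar v$, and is non-negative when they are.
\end{lemma}

\subsection{A Non-Vanishing Coefficient}

Let $S$ be the restriction of $a^{-1}\tau$ to $W_1$. By \eqref{tau}, $S$ and $S^{-1}$ are bounded. For bounded $u\in W_1$, let $\Psi_\gamma(\bar u)$ be the leading term of $P_n\Oh_\gamma(u)A$. Put $\bb_1=\bb(n-1,0,1)$.

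\begin{proposition}\label{key}
Let the color be $n\ge2$, and let $\gamma$ have slope $-n/n'$ with $n'\ge1$ prime to $n$. Then $\Psi_\gamma(\bb_1)\ne0$, and
\[
\Psi_\gamma(\bar S^j\bb_1)=t^j\,\Psi_\gamma(\bb_1)\qquad\text{for all }j\in\Z .
\]
\end{proposition}

\begin{proof}
Here $m=n+n'$. We realize $\bb_1$ by a thin circle around $\gamma$ and evaluate the result in a Hecke algebra. In this proof curls are not moved between thin and colored strands.

\smallskip
\emph{Step 1: the Hecke algebra.} Read an element of $V_{2n}$ as a tangle joining its upper $2n$ ends to its lower $2n$ ends. Modulo $V^{\le2n-2}$, stacking makes $V_{2n}$ into the Hecke algebra $\mathcal H$ on $2n$ strands, whose unit is the $n$-cable of $B$. Identify $\mathcal H$ with the image of $P_n$.

By triangularity, the positive permutation braids are an $\mathcal O$-basis of the bounded elements of $\mathcal H$. So leading terms multiply as in the real Hecke algebra. The functional $\chi(\pi)=t^{-\cro(\pi)}$ satisfies $\chi(\bar\s_i\pi)=t\chi(\pi)$ and is $1$ on the unit. It is therefore the character $\s_i\mapsto t$ of that algebra.

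\smallskip
\emph{Step 2: clasps.} Let $U\in\mathcal H$ be the clasp $\s_2^2A$ with its upper arc colored and its lower arc replaced by $n$ parallel thin strands. Let $U'$ be the same with the two arcs exchanging roles. Both are bounded, with non-negative leading terms.

Crossings inside groups $2$ and $3$ create no chord between those groups. So in each pairing of $\bar U$ all chords join group $1$ to group $3$, or group $2$ to group $4$. Such a pairing does occur: choose $\eps\pi$ throughout the first cabled crossing and $\pi'$ throughout the second. These pairings form one orbit under permutations of the two colored groups. Hence $\bar U$, and likewise $\bar U'$, is a positive multiple of $\bb(0,0,n)$. This vector is symmetric in the thin groups as well, so
\begin{equation}\label{clasp}
\chi(\bar U)>0,\quad\chi(\bar U')>0,\qquad
\bar U\s_i=t\bar U,\quad \s_i\bar U'=t\bar U'\quad(i\ne n).
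\end{equation}

\smallskip
\emph{Step 3: circles.} For $j\in\Z$ let $\Lambda_j\subset\Sigma$ be the system of $\gcd(n,j)$ parallel circles of slope $-n/j$. It meets each of the two disks bounded by $C$ in $n$ parallel arcs, which separate the two marked points of that disk. A twist of $1/2n$ of a turn along $C$ changes $\Lambda_j$ into $\Lambda_{j+1}$. Also $\Lambda_{n'}$ is the boundary of a neighborhood of $\gamma$. Regard $\Lambda_j$ as a set of thin circles, framed by $\Sigma$, acting on $W$.

A positive twist of $1/2n$ of a turn, with the surface framing, is $\rho=a\delta\in\mathcal H$. Here $\delta$ is the positive braid that carries one strand across the other $2n-1$. We claim that
\begin{equation}\label{circles}
P_n\Lambda_jA=U\rho^{\,n+j}U'.
\end{equation}

First let $j=0$. Then $\Lambda_0$ consists of $n$ concentric circles around the points $2$ and $3$. Turn them about the vertical axis until they almost lie in the blackboard. They clasp each arc of $A$, and the two clasps are mirror images in a horizontal plane. Choosing the direction of the turn, we may take the upper clasp to be $U$, so that the lower one has type $\s_2^{-2}A$. Now $\s_2^{-2}A$ is $\s_1\s_2^2A$ with a positive curl on the arc $12$: both have slope $-2$, and in both each arc has self-writhe $0$. The $n$-cable of this crossing and curl is $a^n\delta^n=\rho^n$. This proves \eqref{circles} for $j=0$.

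It follows that $P_n\Lambda_jA=U\rho^{\,n\pm j}U'$, with a sign independent of $j$. Applying $\chi$ shows that this element has degree exactly $n\pm j$. But $\Lambda_{j+n}=\s_1\Lambda_j\s_1^{-1}$, so $\Lambda_{j+n}A=\tau\Lambda_jA$. By \eqref{tau}, $\tau$ raises degrees in $W_n$ by $n$. So the sign is $+$.

\smallskip
\emph{Step 4: conclusion.} Let $R\in W$ be $A$ with one thin circle around the strands $2$ and $3$, so that $\Omega_\gamma(R)=\Lambda_{n'}$. Only two thin strands join the upper and lower halves of $R$, so $R\in W_0\oplus W_1$.

The circle can be drawn as a front: a cup, one of whose strands descends across groups $2$ and $3$ and climbs back, followed by a cap. The cup creates one chord inside this block of strands, and the cap removes one. So $a^{-1}R$ is bounded and its leading term has $n_{23}=0$. Thus the leading term of $u=a^{-1}P_1R$ is a multiple of $\bb_1$.

Let $R_h$ be $R$ with the braid $\s^h$ inserted in the two connecting thin strands. A flype of the upper clasp moves a crossing from the colored arc to the thin one. On either arc it is a self-crossing of writhe $-1$. Hence $(a^{-1}\tau)^hR=R_h$. Since $P_0R_h$ is a multiple of $A$ and $P_nA=0$, we obtain
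\[
P_n\Oh_\gamma(S^ju)A=a^{-m}P_n\Omega_\gamma(R_h)A,\qquad h=j+1-m .
\]

Now $\Omega_\gamma(R_h)$ is $\Lambda_{n'}$ with $\s^h$ inserted between its two sides, and these crossings can be slid anywhere along $\gamma$. Since $n\ge2$, some subarc of $\gamma$ runs from $C$ to $C$ in one of the two disks. Its two sides are adjacent among the $n$ parallel thin arcs of the corresponding clasp. Slide the crossings there. By \eqref{circles}, $P_n\Omega_\gamma(R_h)A$ equals $U\s_i^h\rho^mU'$ or $U\rho^m\s_i^hU'$ for some $i\ne n$. In either case \eqref{clasp} gives
\[
\Psi_\gamma(\bar S^j\bar u)=t^{\,j+1-m}\,\bar U\delta^m\bar U'.
\]
The right side is non-zero, because $\chi$ is positive on it. So $\bar u$ is a non-zero multiple of $\bb_1$, and the proposition follows.
\end{proof}

\subsection{The Degree of the Colored Polynomial}

Return to the notation of \S\ref{descent}. Fix $i$, and put $m=|I_i|$ and $\Oh_j=\Oh_{\gamma_{ij}}$. By \eqref{model}, \eqref{arm} and Lemma~\ref{peel},
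\begin{equation}\label{master}
J_n(D)=K\,a^{n(s(D)-i)}\Bigl\langle\Bigl(\prod_{j\ge3}\Oh_j(u_j)\Bigr)Z_i^\circ,\;Y_i^\circ\Bigr\rangle,
\qquad u_j=\tau^{m-d_j}[\zeta_j]^\circ ,
\end{equation}
where $K$ is a positive real number. This identity holds whether or not $m\le d$. By \eqref{tau},
\begin{equation}\label{pieces}
\deg P_lu_j\le l(m-d_j).
\end{equation}
By Lemma~\ref{rational}, $P_0u_j=c_jA$, where $c_j\in\mathcal O$ has positive constant term. If $m\le d_j$, then $u_j$ is bounded and $\bar u_j$ is non-negative.

\begin{proposition}\label{terminal}
If $I_g$ is the last interval of the descent, then $\deg J_1(D)=s(D)-g$.
\end{proposition}

\begin{proof}
Take $n=1$ and $i=g$ in \eqref{master}. Each $\bar u_j$ is non-negative and contains $\bar A$. By Lemma~\ref{positive}, it is enough to show that $\langle Z_g^\circ,Y_g^\circ\rangle$ has positive constant term.

If the descent stopped by (d), then $\xi_g\ge1\ge\eta_g$, and both leading terms contain $\bb(0,0,1)$ by Lemma~\ref{rational}.

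If it stopped by (c), we may assume by the symmetry that $I_g$ is a lower half. In the notation of the proof of Lemma~\ref{peel}, $Z_g=Z'$ and $Y_g=\s_1^{-1}\s_2^{-1}Y'$. The leading term of $Z_g^\circ$ contains $\bar A$, and
\[
\langle A,Y_g^\circ\rangle=a^{-1}\langle\s_2^{-1}\s_1^{-1}A,Y'^\circ\rangle=\langle\s_1B,Y'^\circ\rangle .
\]
The leading terms of $\s_1B$ and $Y'^\circ$ both contain $\bb(0,1,0)$, so the constant term is positive.
\end{proof}

\begin{theorem}\label{degree}
Suppose that $I_i=[p/n,p'/n']$ falls under case \textup{(a)}, with $n\ge2$. Put $h=d-|I_i|$. If $0\le h<(i'-i)n$ for some $i'$ for which $I_{i'}$ is defined, then
\[
\deg J_n(D)=n\bigl(s(D)-i\bigr)-h .
\]
\end{theorem}

\begin{proof}
We must show that the inner product in \eqref{master} has degree $-h$. In case (a) we have $\xi_i<1$ and $\eta_i\le1$. By Lemma~\ref{rational}, the leading term of $Z_i^\circ$ is a positive multiple of $\bar A$, and that of $Y_i^\circ$ contains exactly the basis vectors belonging to $W_n$. The vector $\Psi_{\gamma_{ij}}(\bb_1)$ is non-negative by Lemma~\ref{positive}. So Proposition~\ref{key} gives the following.
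\begin{itemize}
\item[$(*)$] If $u\in W_1$ is bounded and $\bar u$ is a positive multiple of $\bb_1$, then $\langle\Oh_j(S^{-h}u)Z_i^\circ,Y_i^\circ\rangle$ has positive constant term.
\end{itemize}
Since $\zeta_j\ge1$, Lemma~\ref{rational} shows that $(*)$ applies to $u=P_1[\zeta_j]^\circ$.

Suppose first that $h=0$. Every $\bar u_j$ is non-negative and contains $\bar A$, and $\bar u_3$ also contains $\bb_1$. By Lemma~\ref{positive} and $(*)$, the inner product lies in $\mathcal O$ and has positive constant term.

Now suppose that $h>0$. Expand each $u_j$ as $\sum_lP_lu_j$. By \eqref{pieces} and Lemma~\ref{positive}, the term with indices $(l_3,\dots,l_k)$ has degree at most $-\sum_jl_j(d_j-m)$, and $d_j-m\ge h$ for all $j$. There are three kinds of terms.

The term with all $l_j=0$ is $\prod_jc_j$ times $\langle Z_i^\circ,Y_i^\circ\rangle$. The closed diagram $Y_i^*Z_i=Y^*Z$ does not depend on $i$. So Lemma~\ref{peel} gives
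\[
\langle Z_i^\circ,Y_i^\circ\rangle=a^{-(i'-i)n}\langle Z_{i'}^\circ,Y_{i'}^\circ\rangle,
\]
which has degree less than $-h$.

Next, suppose that $l_j=1$ for a single $j$, with $d_j=d$, and that the other indices are $0$. Then $P_1u_j=a^{-h}S^{-h}P_1[\zeta_j]^\circ$. By $(*)$ the term has degree $-h$ and positive leading coefficient. There is at least one such term, namely the one with $j=3$.

Every other term has $\sum_jl_j(d_j-m)>h$. So the sum has degree exactly $-h$.
\end{proof}

\section{Calculation of the Modulus of Quasipositivity}

\subsection{Summary of Results}

The bounds of the last two sections always agree. This determines $q$ for all Montesinos links, and with it their arc index. We then write out the answer for three-strand pretzels and compare it with earlier work.

\subsection{Montesinos Links}

\begin{theorem}\label{main}
Let $M=M(e;r_1,\dots,r_k)$ be any Montesinos link, with any orientation. Let $D$ be its standard diagram, and let $g$ be given by Construction~\ref{gdef}. Then
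\[
q(M)=\writhe(D)-s(D)+g .
\]
When $e=1$, there is moreover a color $n$ with $q(M)=\writhe(D)-\lceil\deg J_n(D)/n\rceil$.
\end{theorem}

\begin{proof}
For $e\ne1$, use Theorem~\ref{kalman} and Lemma~\ref{diagrams}. Let $e=1$. By \eqref{qkappa}, \eqref{bound} and Theorem~\ref{lower}, it is enough to find $n$ with
\begin{equation}\label{goal}
\deg J_n(D)>n\bigl(s(D)-g-1\bigr).
\end{equation}
If $I_g$ is the last interval, Proposition~\ref{terminal} shows that $n=1$ will do.

Otherwise $I_{g+1}$ is defined. By the symmetry we may assume that it is the lower half of $I_g=[p/n,p'/n']$. The definition of $g$ gives
\[
0\le d-|I_g|<n .
\]
We claim that $n\ge2$. If $n=1$, then $p=0$ and $d=|I_g|$, so the mediant of $I_g$ is $1/d$. In both (a) and (c) this forces $\xi<1/d\le r_3$. That is impossible, because $\xi$ is one of the two largest $r_j$.

If $I_g$ falls under (a), apply Theorem~\ref{degree} with $i=g$ and $i'=g+1$. Since $h<n$, we get \eqref{goal}.

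If $I_g$ falls under (c), then $n\le n'$, because the lower half has least size. As $n\ge2$ is prime to $n'$, we have $n<n'$. So $g\ge1$ and $I_g$ is the lower half of $I_{g-1}$. Thus $I_{g-1}$ falls under (a), has lower endpoint $p/n$, and has size $|I_g|-n$. Apply Theorem~\ref{degree} with $i=g-1$ and $i'=g+1$. Now $h<2n$, so
\[
\deg J_n(D)=n\bigl(s(D)-g+1\bigr)-h>n\bigl(s(D)-g-1\bigr).\qedhere
\]
\end{proof}

\begin{example}\label{checks}
The table lists some knots $M(1;r_1,r_2,r_3)$, named up to mirror image. The entries $\writhe$ and $s$ refer to the diagram with summands $[-\frac12]$, $[r_2]$, $[r_3]$ and no curls.
\[
\begin{array}{c|c|r|c|c|r}
\text{knot}&(r_1,r_2,r_3)&\writhe&s&g&q\\\hline
8_{19}&(1/2,\,1/3,\,1/3)&-8&5&1&-12\\
10_{124}&(1/2,\,1/3,\,1/5)&-10&7&2&-15\\
10_{132}&(1/2,\,1/3,\,2/7)&4&6&1&-1\\
11n_{19}&(1/2,\,2/5,\,1/5)&-3&7&2&-8\\
11n_{38}&(1/2,\,1/3,\,2/9)&1&7&2&-4
\end{array}
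\]
These agree with the values in \cite{EH,Ng12}. There they were obtained from the classification of Legendrian torus knots, from a sign condition on the Kauffman polynomial, and from machine calculation of the Khovanov homology of doubles.
\end{example}

\subsection{Arc Index}

Let $\alpha(L)$ be the arc index of $L$, the least size of a grid diagram. Dynnikov and Prasolov \cite[Corollary 3]{DP} proved that $\alpha(L)=-q(L)-q(L')$, where $L'$ is the mirror image of $L$. If neither $e$ nor $k-e$ is $1$, then $\alpha$ is known \cite{VL}: it is the crossing number plus $2$ for $e\le0$ or $e\ge k$, and the crossing number for $2\le e\le k-2$. Up to mirror image, the remaining case is the following.

\begin{corollary}\label{arc}
If $M=M(1;r_1,\dots,r_k)$ has crossing number $N$, then $\alpha(M)=N-g$.
\end{corollary}

\begin{proof}
Let $D_1$ be the diagram with summands $[r_1-1],[r_2],\dots,[r_k]$ and no curls, and let $D_1'$ be its mirror image. Then $D_1$ is a reduced Montesinos diagram, so it has $N$ crossings \cite{LT}. By Theorem~\ref{main} and Lemma~\ref{diagrams}(ii), $\kappa(D_1)=s(D_1)-g$. By Lemma~\ref{diagrams}(i), $D_1'$ is adequate, so $\kappa(D_1')=s(D_1')$.

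A summand with $N_j$ crossings contributes $N_j-1$ closed circles to the two states together. The arcs contribute $1$ circle to the first state and $k-1$ to the second. Hence $s(D_1)+s(D_1')=N$, and $\alpha(M)=\kappa(D_1)+\kappa(D_1')=N-g$.
\end{proof}

In particular, the arc index of a Montesinos link does not depend on the order of its tangles. Mutation invariance of the arc index was proved for some Montesinos knots in \cite{JL}.

\subsection{Three-Strand Pretzels}

In the pretzel $\mathcal P(\cdot,\cdot,\cdot)$ of \cite[\S4.4]{Ru92}, an entry $p$ is the tangle $[-1/p]$. If all three entries have absolute value at least $2$, then $e$ is the number of positive entries. So only the case of one positive entry needs to be written out.

\begin{corollary}\label{pretzel}
Let $p\ge2$ and $2\le p_2\le p_3$. Let $L=\mathcal P(p,-p_2,-p_3)$, and let $w$ be the writhe of its pretzel diagram. Then
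\[
q(L)=w-p_2-p_3+1+g,\qquad \alpha(L)=p+p_2+p_3-g,
\]
where
\[
g=\begin{cases}
\min(p,\,p_2-2)&\text{if }p_2\ne p+1,\\
p-1&\text{if }p_2=p+1\text{ and }p_3\le2p,\\
p&\text{if }p_2=p+1\text{ and }2p<p_3\le3p,\\
p+1&\text{if }p_2=p+1\text{ and }3p<p_3 .
\end{cases}
\]
\end{corollary}

\begin{proof}
The all-$A$ state of the pretzel diagram has $p_2+p_3-1$ circles. We have $\xi=1/p_2$, $\eta=1/p$ and $d=p_3$. The descent runs through $I_i=[0,1/(i+1)]$, of size $i+2$, as far as $i=\min(p-1,p_2-2)$.

If $p_2\le p$, it stops there by (d). If $p_2\ge p+2$, case (c) adds $[0,1/(p+1)]$, of size $p+2\le d$. If $p_2=p+1$, case (b) adds $I_p=[1/(p+1),1/p]$, of size $2p+1$. Then case (c) adds $I_{p+1}=[2/(2p+1),1/p]$, of size $3p+1$.
\end{proof}

\noindent\textbf{Historical remark.}
The plan of matching a plat construction against a polynomial bound is Rudolph's \cite{Ru92}. He carried it out for the positive pretzel knots with one even entry, and came within $1$ for those with three odd entries. Ng showed that the uncolored Kauffman bound is sharp for two-bridge links \cite{Ng01} and for most three-strand pretzel knots \cite{NgT}, and he found $q$ for all knots with at most eleven crossings \cite{Ng12}. K\'alm\'an's theorem \cite{Ka} covers $e\ne1$. Lee and Jin \cite{LJ} found the arc index in Corollary~\ref{pretzel} for families of knots with $p_2\le4$ and $p\ge p_2$. For $(p,p_2)=(3,4)$ and $p_3\ge7$ they showed that the crossing number exceeds the arc index by $2$, $3$ or $4$. By Corollary~\ref{pretzel} the excess is $3$ for $p_3\le9$ and $4$ from then on.

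\section{The Colors That Are Needed}

The color in Theorem~\ref{main} depends on the link. To see what other colors give, let $k=3$ and $e=1$, and split $J_n(D)$ into the terms $Y^*\Omega_{\gamma_3}(P_l[r_3])Z$. Each term can be estimated by \eqref{master} and \eqref{pieces}, using any interval of the descent. Hence
\begin{equation}\label{minmax}
\deg J_n(D)\le\max_{0\le l\le n}\ \min_i\ \Bigl(n\bigl(s(D)-i\bigr)+l\bigl(|I_i|-d\bigr)\Bigr).
\end{equation}

Sivek \cite{Si} found Legendrian knots whose Chekanov--Eliashberg algebras have ungraded representations of dimension $2$ but not $1$, and asked whether the least dimension can be $3$ or more. Ng and Rutherford \cite{NR} asked, for the algebra with a base point, whether it can be exactly $3$. We use their version of the algebra, over $\mathbb F_2$.

\begin{proposition}\label{reps}
Let $p\ge2$, and let $\mathcal K$ be a Legendrian knot of type $\mathcal P(p,-p-1,-2p-1)$ with maximal Thurston--Bennequin number. Its Chekanov--Eliashberg algebra has an ungraded $n$-dimensional representation if and only if $p$ divides $n$.
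\end{proposition}

\begin{proof}
Take $t=\sqrt2$. Murray and Rutherford \cite[Theorem 1.1]{MR} show that a normalized count of these representations is the value at $a^{-1}=0$ of the $n$-colored Kauffman polynomial of $\mathcal K$ with its contact framing. So a representation exists exactly when $\deg J_n(D)=n\kappa(D)$.

By the proof of Corollary~\ref{pretzel}, $\kappa(D)=s(D)-p$, $|I_{p-1}|=d-p$ and $|I_{p+1}|=d+p$. Using these two intervals in \eqref{minmax}, we find
\[
\deg J_n(D)\le n\kappa(D)-\min_l|n-lp| .
\]
So there is no representation unless $p$ divides $n$.

The interval $I_{p-1}=[0,1/p]$ falls under (b). After the symmetry, Theorem~\ref{degree} applies with $n=p$, $i=p-1$, $i'=p+1$ and $h=p$. It gives $\deg J_p(D)=p\kappa(D)$. So there is a representation of dimension $p$, and direct sums give the multiples of $p$.
\end{proof}

\begin{remark}
Ng \cite{Ng12} suggested that polynomial bounds applied to cables might compute $q$ for all knots. Theorem~\ref{main} confirms one form of this for Montesinos links. That form does not extend to all knots.

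Take $K=M(1;\frac12,\frac13,\frac27)$. Here $d=4$, $|I_1|=3$, $|I_2|=5$ and $g=1$. So \eqref{minmax} gives $\deg J_n(D)\le n\kappa(D)-n/2$ for every $n$. The quotient of $J_n$ by its value on the unknot, which has degree $n$, is multiplicative under connected sum, and $q+1$ is additive \cite{EH2}. For the sum of $N$ copies of $K$, the upper bound on $q$ given by \eqref{bound} is therefore too large by at least $N/2$, whatever the color.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ru92} L. Rudolph, \emph{Quasipositive annuli (Constructions of quasipositive knots and links, IV)}, J. Knot Theory Ramifications \textbf{1} (1992), 451--466.

\bibitem{Ru95} L. Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. \textbf{119} (1995), 155--163.

\bibitem{Ka} T. K\'alm\'an, \emph{Maximal Thurston--Bennequin number of $+$adequate links}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2969--2977.

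\bibitem{Co} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{Ng01} L. Ng, \emph{Maximal Thurston--Bennequin number of two-bridge links}, Algebr. Geom. Topol. \textbf{1} (2001), 427--434.

\bibitem{Mo} H. R. Morton, \emph{A basis for the Birman--Wenzl algebra} (based on joint work with A. J. Wassermann), arXiv:1012.3116.

\bibitem{CP} Yu. Chekanov and P. Pushkar, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys \textbf{60} (2005), 95--149.

\bibitem{Fu} D. Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations}, J. Geom. Phys. \textbf{47} (2003), 43--65.

\bibitem{Rf} D. Rutherford, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006), Art. ID 78591.

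\bibitem{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem{Ng12} L. Ng, \emph{On arc index and maximal Thurston--Bennequin number}, J. Knot Theory Ramifications \textbf{21} (2012); arXiv:math/0612356.

\bibitem{NR} L. Ng and D. Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. \textbf{13} (2013), 3047--3097.

\bibitem{MR} J. Murray and D. Rutherford, \emph{Legendrian DGA representations and the colored Kauffman polynomial}, SIGMA \textbf{16} (2020), 017.

\bibitem{HS} I. Heckenberger and A. Sch\"uler, \emph{Symmetrizer and antisymmetrizer of the Birman--Wenzl--Murakami algebras}, Lett. Math. Phys. \textbf{50} (1999), 45--51.

\bibitem{EH} J. Etnyre and K. Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. \textbf{1} (2001), 63--120.

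\bibitem{DP} I. Dynnikov and M. Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. \textbf{74} (2013), 97--144.

\bibitem{VL} \'A. del Valle V\'ilchez and A. M. Lowrance, \emph{On the arc index and Turaev genus of a link}, arXiv:2509.21274.

\bibitem{LT} W. B. R. Lickorish and M. B. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{JL} G. T. Jin and H. Lee, \emph{Mutation invariance of the arc index for some Montesinos knots}, arXiv:1704.01787.

\bibitem{NgT} L. Ng, \emph{Invariants of Legendrian links}, Ph.D. thesis, MIT, 2001.

\bibitem{LJ} H. J. Lee and G. T. Jin, \emph{Arc index of pretzel knots of type $(-p,q,r)$}, Proc. Amer. Math. Soc. Ser. B \textbf{1} (2014), 135--147.

\bibitem{Si} S. Sivek, \emph{The contact homology of Legendrian knots with maximal Thurston--Bennequin invariant}, J. Symplectic Geom. \textbf{11} (2013), 167--178.

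\bibitem{EH2} J. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. \textbf{179} (2003), 59--74.

\end{thebibliography}

\end{document}
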